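\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal L}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\bullet$~\textsc{Step #1. }\textit{#2 }}

\begin{document}
\title{\bf Sharp rates and boundary layers\\ for fractional porous medium equations\\ on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rate at which nonnegative solutions of $\partial_tu+\A(u^m)=0$ approach the friendly giant, for every $m>1$ and for the restricted and spectral fractional Laplacians of every order $2s\in(0,2)$. We characterize the data for which the relative error is $O(1/t)$. For the spectral operator with $2s\le 1-1/m$ this estimate is known to fail, and we identify what replaces it: a shrinking boundary layer with a universal profile. When $2s<1-1/m$ we prove matching pointwise bounds for the relative error. They involve an exponent defined by a transcendental equation, and they show that the rate $1/t$ can be lost even in the interior. We also close the gap between the known upper and lower boundary estimates for small solutions.
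\end{abstract}

{\small\tableofcontents}

\section{Introduction}

On a bounded domain, degenerate diffusion forgets almost everything about its initial state. Consider the equation
\begin{equation}\label{eq}
\partial_tu+\A(u^m)=0\qquad\mbox{in }(0,\infty)\times\Omega ,
\end{equation}
where $m>1$ and $\A$ is a fractional Laplacian of order $2s$ with zero Dirichlet conditions. All nontrivial nonnegative solutions approach the same separate-variables solution $U=t^{-1/(m-1)}S(x)$, the friendly giant. Bonforte, Sire and V\'azquez \cite[Theorem 2.6]{BSV} quantified this by the estimate
\begin{equation}\label{rel}
\left\|\frac{u(t)}{U(t)}-1\right\|_{L^\infty(\Omega)}=O(1/t),
\end{equation}
which for the classical Laplacian is due to Aronson and Peletier \cite{AP}.

The proof of \eqref{rel} requires $S^m$ to be comparable to the first eigenfunction. Bonforte, Figalli and V\'azquez \cite{BFV} later found that this is always so for the restricted fractional Laplacian, but holds for the spectral one only when $2s>1-1/m$. In the remaining range they showed that \eqref{rel} is false for small data. What they obtained there is convergence without a rate, together with upper and lower boundary estimates that do not match.

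In this paper we treat the whole range of $m$ and $s$. We first give a necessary and sufficient condition on the datum for \eqref{rel}. We then describe the range $2s\le1-1/m$: the optimal rates, the exact boundary behaviour of small solutions, and the limit profile of $u/U$.

The mechanism is a conservation law. For small data in this range, the normal derivative of the potential $\A^{-1}u(t)$ does not change in time, at any point of $\partial\Omega$. The potential of the giant has infinite normal derivative. The solution can therefore follow the giant only outside a layer, whose width is found by equating the two potentials. All our comparison arguments are made on the equation satisfied by the potential. The linear estimates that they need are proved in two appendices.

\section{Operators, solutions, and main results}

\subsection{The operators}

Throughout, $\Omega\subset\RR^d$ is a bounded domain with smooth boundary, $m>1$, $0<s<1$ and $d>2s$. We fix $\delta\in C^\infty(\overline\Omega)$ which equals the distance to $\partial\Omega$ near $\partial\Omega$ and satisfies $0<\delta\le\ee^{-1}$ in $\Omega$. When two points occur we write $\delta=\delta(x)$ and $\delta_y=\delta(y)$. The positive constants $c,C$, and those implicit in $\asymp$, may depend on $m,s,\Omega$ and the initial datum.

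\medskip
\noindent$\bullet$ {\sl The restricted fractional Laplacian} (RFL) is $(-\Delta_{\RR^d})^s$ acting on functions that vanish outside $\Omega$.

\medskip
\noindent$\bullet$ {\sl The spectral fractional Laplacian} (SFL) is the power $(-\Delta_\Omega)^s$ of the Dirichlet Laplacian. It can be written as
\begin{equation}\label{kernel}
\A f(x)={\rm P.V.}\int_\Omega\big(f(x)-f(y)\big)K(x,y)\rd y+B(x)f(x).
\end{equation}
Here $B\asymp\delta^{-2s}$, and the kernel $K$ and the Green function $\G$ satisfy, cf.\ \cite{SV,AD,BFV},
\begin{equation}\label{KG}
|x-y|^{d+2s}K(x,y)\ \asymp\ |x-y|^{d-2s}\,\G(x,y)\ \asymp\ \frac{\delta\,\delta_y}{(|x-y|+\delta+\delta_y)^2}.
\end{equation}

\noindent$\bullet$ {\sl Common notation.} We write $\G=\A^{-1}$, and $\Phi_1>0$ for the first eigenfunction. We have $\Phi_1\asymp\delta^s$ for the RFL and $\Phi_1\asymp\delta$ for the SFL. In both cases $\G(x,y)\ge c\,\Phi_1(x)\Phi_1(y)$, and $\G$ maps bounded functions to continuous functions that vanish on $\partial\Omega$. We use the exponents
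\[
p=\frac1{m-1},\qquad \alpha=\frac{2s}{m-1},\qquad \beta=m\alpha=\alpha+2s,\qquad \rho=m-1-2sm=(m-1)(1-\beta).
\]
The \emph{regular case} consists of the RFL, and of the SFL with $\rho<0$. The \emph{critical case} is the SFL with $\rho=0$, and the \emph{anomalous case} is the SFL with $\rho>0$. In the last two cases $2s<1$ and $2s<m-1$.

\subsection{Evolution problem. Known results}

Let $u_0\ge0$, $u_0\not\equiv0$, with $u_0\Phi_1\in L^1(\Omega)$. By the \emph{solution} of \eqref{eq} we mean the minimal weak dual solution of \cite{BV2}, which is the increasing limit of the semigroup solutions with data $\min\{u_0,n\}$. For bounded data it is bounded, and it is the $H^*$-solution of \cite{BSV}. We say that $u_0$ is \emph{small} if $u_0\le A\delta$ for some $A>0$. For instance, every bounded compactly supported datum is small.

Let $S$ be the positive solution of $S^m=p\,\G S$, and put
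\[
U=t^{-p}S,\qquad V=\G U=p^{-1}t^{-p}S^m,\qquad W=\G u,\qquad W_0=\G u_0 .
\]
We use the following facts from \cite{BC,BV1,BV2,BSV,BFV,BFVe}.
\begin{itemize}
\item[(P1)] Ordered data give ordered solutions. The function $t^pu$ is nondecreasing in $t$ and tends to $S$ uniformly as $t\to\infty$. In particular $u\le U$.
\item[(P2)] The potential satisfies $\partial_tW=-u^m$ and $W(0)=W_0$.
\item[(P3)] $u(t)\ge c\,\Phi_1$ when $t$ ranges in a compact subset of $(0,\infty)$, cf.\ \cite[Theorem 5.1]{BFV}.
\item[(P4)] $S^m\asymp\Phi_1$ in the regular case, $S\asymp\delta^{1/m}|\log\delta|^p$ in the critical case, and $S\asymp\delta^\alpha$ in the anomalous case, cf.\ \cite[Theorem 3.2]{BFV}.
\end{itemize}

\subsection{Asymptotic behaviour}

Our first result says exactly when \eqref{rel} holds.

\begin{thm}\label{T1}
Let $\A$ be the RFL or the SFL. If $W_0\ge V(T)$ a.e.\ for some $T>0$, then
\[
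0\le 1-\frac{u(t,x)}{U(t,x)}\le\frac{2p}{1-2^{-p}}\,\frac Tt\qquad\mbox{in }(0,\infty)\times\Omega .
\]
If there is no such $T$, then $\|u(t)/U(t)-1\|_{L^\infty(\Omega)}=1$ for every $t>0$.
\end{thm}

In the regular case $W_0\ge c\,\Phi_1\int u_0\Phi_1$ and $S^m\le C\Phi_1$. The first alternative then holds with $T=C(m,s,\Omega)\big(\int u_0\Phi_1\big)^{1-m}$, and we recover the estimate of \cite{BSV}. In the other two cases all small data fall under the second alternative.

To state the replacement for \eqref{rel}, define
\begin{equation}\label{Lambda}
\Lambda(\gamma)=4^s\,\frac{\Gamma\big(\frac{1-\gamma}2+s\big)\,\Gamma\big(1+\frac\gamma2\big)}{\Gamma\big(\frac{1-\gamma}2\big)\,\Gamma\big(1+\frac\gamma2-s\big)},\qquad 2s-2<\gamma<1 .
\end{equation}
When $\rho>0$, Lemma \ref{Lkappa} shows that there is a unique $\kappa\in(0,2+\alpha)$ with
\begin{equation}\label{kappa}
m\,\frac{\Lambda(\beta-\kappa)}{1-\beta+\kappa}=\frac{\Lambda(\beta)}{1-\beta},
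\end{equation}
and that $\kappa-\rho$ has the sign of $s-s_\sharp$, where
\[
s_\sharp=\frac{(m-1)(m-2)}{2(m^2+1)} .
\]
For $t\ge1$ we set
\[
\ell(t)=t^{-1/\rho},\qquad
E(t)=\frac1t\Big(1+\int_1^t\ell(\tau)^\kappa\rd\tau\Big)\asymp
\begin{cases}
t^{-1}&\mbox{if }s>s_\sharp,\\
t^{-1}\log(1+t)&\mbox{if }s=s_\sharp,\\
t^{-\kappa/\rho}&\mbox{if }s<s_\sharp .
\end{cases}
\]
The main result on rates is the following.

\begin{thm}\label{T2}
Let $\A$ be the SFL and $t\ge1$.

\noindent{\rm(a)} If $\rho>0$, every solution satisfies
\begin{equation}\label{main}
1-\frac{u(t,x)}{U(t,x)}\le C\left[\min\Big\{1,\frac{\ell(t)}{\delta(x)}\Big\}^{\kappa}+E(t)\right]\qquad\mbox{in }\Omega .
\end{equation}
For every small datum the reverse inequality also holds, with $c$ in place of $C$.

\noindent{\rm(b)} If $\rho=0$, every solution satisfies $1-u/U\le C/t$ where $\delta\ge\exp(-c\,t^{1/m})$. For every small datum, $1-u/U\ge c/t$ in $\Omega$, and $u/U\le1/2$ where $\delta\le\exp(-Ct^{1/m})$.
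\end{thm}

\begin{cor}\label{C1}
Let $\A$ be the RFL or the SFL, $1\le q\le\infty$, and $\Omega'\Subset\Omega$ open and nonempty. For $t\ge1$, every solution satisfies
\[
\|t^pu(t)-S\|_{L^q(\Omega)}\le Ct^{-\mu_q},\qquad \|t^pu(t)-S\|_{L^\infty(\Omega')}\le CE(t).
\]
Here $\mu_q=\min\{1,(\alpha+1/q)/\rho\}$ in the anomalous case, while $\mu_q=1$ and $E(t)=1/t$ in the other cases. For every small datum both inequalities can be reversed.
\end{cor}

\noindent\textbf{Remarks. }(i) For the SFL, the rate $1/t$ of \cite[Theorem 2.5]{BSV} thus holds for all data in $L^\infty(\Omega)$ if and only if $\alpha\ge\rho$, and in $L^1(\Omega)$ if and only if $\alpha+1\ge\rho$. It holds on compact sets if and only if $s>s_\sharp$. For example, $m=4$ and $s=1/10$ give $\mu_\infty=1/33$, $\mu_1=16/33$ and $s<s_\sharp$.

\noindent(ii) The second alternative in Theorem \ref{T1} is the argument of \cite[Section 5]{BFV}. That paper also proves \eqref{rel} for data that are pointwise large. The new point in Theorem \ref{T1} is that a lower bound on the potential suffices.

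\noindent(iii) The upper bounds apply to every nontrivial nonnegative $H^*$-solution, since such a solution is bounded at positive times.

\subsection{Boundary behaviour and the profile of the layer}

The next result is a Global Harnack Principle with matching powers.

\begin{thm}\label{T3}
Let $\A$ be the SFL, $\rho\ge0$, and let $u_0$ be small. Then $u(t)\asymp\delta$ at each fixed time $t>0$, and $(W_0-W(t))/\delta\to0$ at $\partial\Omega$. For $t\ge1$, with constants independent of $t$,
\begin{align*}
&u(t,x)\asymp\min\big\{t^{-p}\delta^\alpha,\ t^{2s/\rho}\,\delta\big\}&&\mbox{if }\rho>0,\\
&c\min\big\{U,\ \ee^{ct^{1/m}}\delta\big\}\le u(t,x)\le\min\big\{U,\ \ee^{Ct^{1/m}}\delta\big\}&&\mbox{if }\rho=0 .
\end{align*}
\end{thm}

So the slope at the boundary grows in time, although the solution decays. Finally, $u/U$ has a universal limit when it is expressed in terms of the ratio of the potentials.

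\begin{thm}\label{T4}
Let $\A$ be the SFL and let $u_0$ be small.

\noindent{\rm(a)} If $\rho>0$, there is a continuous nondecreasing function $\Theta:(0,\infty)\to(0,1)$, depending only on $m$ and $s$, such that
\[
\lim_{t\to\infty}\left\|\frac{u(t)}{U(t)}-\Theta\Big(\frac{W_0}{V(t)}\Big)\right\|_{L^\infty(\Omega)}=0 .
\]
Moreover $\Theta(r)\asymp r^{\frac{1-\alpha}{1-\beta}}$ for $r\le1$, and $1-\Theta(r)\asymp r^{-\frac{\kappa}{1-\beta}}$ for $r\ge1$.

\noindent{\rm(b)} If $\rho=0$, the profile is a step. For each $\eps\in(0,1)$, as $t\to\infty$, we have $u/U\to1$ uniformly on $\{W_0\ge(1+\eps)V(t)\}$ and $u/U\to0$ uniformly on $\{W_0\le(1-\eps)V(t)\}$.
\end{thm}

\noindent\textbf{Remarks. }(i) For small data and $\rho\ge0$, the bounds of \cite{BFV} are $c(t)\delta\le u\le C(t)\delta^{1/m}$, with the improvement $u\le C\delta^{1-2s}$ for short times. The behaviour for large times was left undecided there. See \cite{BF} for extensions of these bounds to other nonlinearities. Theorem \ref{T3} shows that the lower power is the correct one at all times.

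\noindent(ii) Finer results exist in the regular case: boundary regularity for the RFL in \cite{BFR,HJX}, and higher order expansions for $s=1$ in \cite{JRX}. We do not pursue such expansions.

\noindent(iii) The two-sided statements need some restriction on $u_0$, as Theorem \ref{T1} shows. In the critical case we locate the front, but we do not resolve the transition across it.

\noindent(iv) The use of potentials goes back to Pierre \cite{Pi}, and in the present setting to \cite{BV1}. The barriers of Section \ref{S5}, made of one power corrected by a nearby one, adapt a standard device from the theory of travelling fronts.

\section{The potential equation. Proof of Theorem \ref{T1}}\label{S3}

We measure the error by
\[
v=u/U\in[0,1],\qquad z=1-W/V .
\]
By (P1) and (P2), $W(t,x)=\int_t^\infty u^m(\tau,x)\rd\tau$ is a concave function of $-t^{-p}$. Since $W$ is continuous, this concavity holds for every $x$, and we use the right derivative of $W$ to define $u$ at every point.

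\begin{lem}\label{Lzv}
The function $z$ is nonincreasing in $t$, and for $0<t'<t$,
\[
z(t)\le1-v^m(t)\le\frac{z(t')}{1-(t'/t)^p}.
\]
\end{lem}
\begin{proof}
We have $z(t)=p\int_1^\infty\tau^{-p-1}\big(1-v^m(\tau t)\big)\rd\tau$, where $1-v^m$ is nonnegative and nonincreasing. For the second inequality, write this formula at $t'$ and keep only $1\le\tau\le t/t'$.
\end{proof}

\subsection{A maximum principle}

Let $\mathcal O$ be $\Omega$ or, for the SFL, the half-space $\HH=\{x_d>0\}$. Put $P_\tau=\ee^{-\tau\A}$ and $\A_\tau=(I-P_\tau)/\tau$. Let $f$ and $P_\tau|f|$ be locally bounded. We say that $\A f\le g$ on a set $\mathcal O'\subset\mathcal O$ if $(\A_\tau f-g)_+\to0$ in $L^1(\mathcal O'\cap\mathcal K)$ as $\tau\to0$, for every compact $\mathcal K\subset\mathcal O$. The relations $\ge$ and $=$ are understood in the same way. We use four rules.
\begin{itemize}
\item[(R1)] $\A\,\G g=g$ if $g$ and $\G|g|$ are locally bounded. Indeed $\A_\tau\G g=\tau^{-1}\int_0^\tau P_rg\rd r$, and $P_r$ is strongly continuous on $L^1$ with weight $\G\varphi$, for any nonzero $0\le\varphi\in C_c(\mathcal O)$.
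\item[(R2)] $\A f\ge0$ if $P_\tau f\le f$. This covers positive constants and, for the SFL, positive classical harmonic functions.
\item[(R3)] If $f_1\ge f_2$ everywhere, then $\A_\tau f_1\le\A_\tau f_2$ where $f_1=f_2$.
\item[(R4)] For the SFL with $2s<1$, formula \eqref{kernel} holds on any open set where $f$ is locally Lipschitz and $\int K(x,y)|f(x)-f(y)|\rd y$ is locally bounded. If $f\in C^a(\overline\Omega)$ with $a>2s$ vanishes on $\partial\Omega$, then also $f=\G\A f$.
\end{itemize}
Rule (R4) follows by dominated convergence. Indeed, $P_\tau$ is the average of $\ee^{r\Delta}$ against the stable density $\eta_\tau(r)$, which satisfies $\eta_\tau(r)/\tau\le Cr^{-1-s}$ and $\eta_\tau(r)/\tau\to s\,r^{-1-s}/\Gamma(1-s)$.

\begin{lem}\label{Lmax}
Let $D$ be defined on $[t_0,t_1]\times\mathcal O$, with $t_0\ge0$ and $D(t_0)\le0$. Assume that $D_+$ is Lipschitz in $t$, locally uniformly in $x$, and that for each $\eta>0$ the set $\{D>\eta\}$ lies over a compact subset of $\mathcal O$. Then $D\le0$, provided one of the following holds on $\{D(t)>0\}$ for a.e.\ $t$.

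\noindent{\rm(i)} $\partial_tD+a\,\A D\le0$. Here $a>0$ and $1/a$ are locally bounded in $(t_0,t_1]\times\mathcal O$, and $t^ka$ is nondecreasing in $t$ for some $k$.

\noindent{\rm(ii)} $\A D\le f_1-f_2$ and $\partial_tD\le f_2^m-f_1^m$. Here $f_1,f_2\ge0$, the functions $f_1+f_2$ and $1/(f_1+f_2)$ are locally bounded in $(t_0,t_1]\times\mathcal O$, and $t^kf_1$, $t^kf_2$ are nondecreasing in $t$ for some $k$.
\end{lem}
\begin{proof}
Case (ii) reduces to (i) with
\begin{equation}\label{slope}
a=a[f_1,f_2]=m\int_0^1\big(\theta f_1+(1-\theta)f_2\big)^{m-1}\rd\theta .
\end{equation}
In case (i), the function $D_\eta=(D-\eta)_+$ is bounded and has compact support in $(t_0,t_1]\times\mathcal O$. Since $P_\tau D\le P_\tau D_\eta+\eta$ and $P_\tau$ is a contraction of $L^2$,
\[
\int D_\eta\,\A_\tau D\rd x\ge\int D_\eta\,\A_\tau D_\eta\rd x\ge0 .
\]
Letting $\tau\to0$ we get $\int(t^ka)^{-1}\partial_t(D_\eta^2)\rd x\le0$. Integrate over $(t_0,t)$. As $(t^ka)^{-1}$ is nonincreasing, an integration by parts in time gives $\int(t^ka)^{-1}D_\eta^2(t)\rd x\le0$. Hence $D\le\eta$ for every $\eta>0$.
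\end{proof}

\begin{lem}\label{Lshift}
Let $u(t_0)$ be bounded, $T>0$ and $\eta\ge0$. If $W(t_0)\ge V(T)-\eta$, then $W(t)\ge V(T+t-t_0)-\eta$ for all $t\ge t_0$.
\end{lem}
\begin{proof}
Apply Lemma \ref{Lmax}(ii) to $D=V(T+t-t_0)-\eta-W$, with $f_1=U(T+t-t_0)$ and $f_2=u$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Suppose that $W_0\ge V(T)$ a.e. Applying $P_\tau$ and letting $\tau\to0$, we see that this holds everywhere. By Dini's theorem, $\G\min\{u_0,n\}\ge V(T)-\eta_n$ with $\eta_n\to0$. Lemma \ref{Lshift} and (P1) give $W(t)\ge V(T+t)$. Thus $z(t)\le pT/t$, and Lemma \ref{Lzv} with $t'=t/2$ gives the estimate.

If there is no such $T$, then $\operatorname{ess\,inf}W_0/S^m=0$. Since $v^m\le W/V\le W_0/V$ by Lemma \ref{Lzv}, we get $\operatorname{ess\,inf}v(t)=0$. \qed

\medskip
We record two reductions. Upper bounds for $1-v$ need only be proved for small data, by comparison with the datum $\min\{u_0,\delta\}$. For small data we have $u_0\le CS$, hence $u(t)\le U(t+T)$ for some $T>0$, and so
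\begin{equation}\label{low1t}
1-v\ge c/t\quad\mbox{and}\quad z\ge c/t\qquad\mbox{for }t\ge1 .
\end{equation}
\emph{From now on $\A$ is the SFL, $\rho\ge0$ and $u_0$ is small.} Then $M=W_0/\delta$ extends to a positive continuous function on $\overline\Omega$, by Lemma \ref{LA1}.

\section{Boundary estimates. Proof of Theorem \ref{T3}}\label{S4}

Put $J(x,y)=K(x,y)\delta_y$. Formula \eqref{kernel} gives
\begin{equation}\label{prod}
\A(\delta f)(x)=f(x)\,\A\delta(x)+\int_\Omega J(x,y)\big(f(x)-f(y)\big)\rd y .
\end{equation}
By Lemma \ref{LA1}, $|\A\delta|\le C\delta$. By Lemma \ref{LA3}, for $0<r\le1$,
\begin{equation}\label{Jk}
\sigma|k'(\sigma)|\le\min\{1,\sigma/r\}^{m-1}\quad\Longrightarrow\quad\int_\Omega J\,|k(\delta)-k(\delta_y)|\rd y\le C\delta\max\{\delta,r\}^{-2s}.
\end{equation}

\subsection{The conservation law}

\begin{prop}\label{Pcons}
For $t\ge1$ we have
\[
0\le W_0-W(t)\le\begin{cases}C\ell(t)^{1-m}\delta^m&\mbox{if }\rho>0,\\ \ee^{Ct^{1/m}}\delta^m&\mbox{if }\rho=0 .\end{cases}
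\]
\end{prop}
\begin{proof}
Let $k(\sigma)=\sigma^{m-1}$ for $\sigma\le1$ and $k(\sigma)=1+(m-1)\log\sigma$ for $\sigma\ge1$. For $\eps>0$ and a decreasing function $r(t)\le1$, set
\[
\underline W=W_0-\eps\,\delta\,k(\delta/r).
\]
On $\{\underline W>0\}$ we have $\eps k(\delta/r)<A_1:=\max M$. There, \eqref{prod} and \eqref{Jk} give
\[
\A\underline W\le C_0\delta+C_0\eps\,\delta\max\{\delta,r\}^{-2s},\qquad
\partial_t\underline W=(m-1)\eps\,\frac{\dot r}{r}\,\delta\min\{1,\delta/r\}^{m-1},
\]
with $C_0$ independent of $\eps$ and $r$. The function $f_1=2C_0\eps\,\delta\max\{\delta,r\}^{-2s}$ is nondecreasing in $t$. We shall choose $\eps$ and $r$ so that
\begin{equation}\label{needs}
\max\{\delta,r\}^{2s}\le\eps\quad\mbox{and}\quad\partial_t\underline W\le-f_1^m\qquad\mbox{on }\{\underline W>0\}.
\end{equation}
Lemma \ref{Lmax}(ii), with $D=\underline W-W$, $f_2=u$ and $t_0=0$, then yields
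\[
W_0-W\le\eps\,\delta\,k(\delta/r)\le\eps\,r^{1-m}\delta^m .
\]

If $\rho>0$, take $\eps=\max\{A_1,1\}$. On $\{\underline W>0\}$ we then have $\delta<r$ and $f_1^m=C\delta(\delta/r)^{m-1}r^\rho$. So \eqref{needs} holds with $r=c(1+t)^{-1/\rho}$ and $c$ small.

If $\rho=0$, take $\eps\le1$ and $r=\exp\big(-C_1(\eps^{-1}+\eps^{m-1}t)\big)$. On $\{\underline W>0\}$ we have $\max\{\delta,r\}\le r\,\ee^{pA_1/\eps}$, and $f_1^m=(2C_0\eps)^m\delta\min\{1,\delta/r\}^{m-1}$. So \eqref{needs} holds for a large $C_1$ independent of $\eps$. For the estimate at time $t$ we choose $\eps=t^{-1/m}$.
\end{proof}

\subsection{Lower bounds}

\begin{lem}\label{Lfirst}
Let $\rho>0$ and $\theta_0=\beta\rho/(1+\rho)$. For $t\ge1$ we have $W\asymp\min\{\delta,V\}$ and $z\le C(\ell/\delta)^{\theta_0}$.
\end{lem}
\begin{proof}
Note that $V\asymp\delta(\ell/\delta)^{1-\beta}$ and $W\le\min\{W_0,V\}$. By Proposition \ref{Pcons}, there is $c_2>0$ such that $W\ge c\delta$ where $\delta\le c_2\ell$. In particular $W/V\ge c$ where $\delta=c_2\ell(t)$. The same holds at $t=1$ where $\delta\ge c_2$, by (P3). As $W/V$ is nondecreasing in $t$, we get $W\ge cV$ wherever $\delta\ge c_2\ell$. This proves the first claim.

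It follows that $W(t_0)\ge V(Ct_0)-C\ell(t_0)$ for all $t_0\ge1$. By Lemma \ref{Lshift},
\[
z(t)\le C\Big[\frac{t_0}t+\Big(\frac t{t_0}\Big)^{1/\rho}\Big(\frac{\ell(t)}\delta\Big)^\beta\Big]\qquad\mbox{for }1\le t_0\le t .
\]
If $\delta\ge\ell$, choose $t/t_0=(\delta/\ell)^{\theta_0}$, which lies in $[1,t]$. If $\delta\le\ell$, use $z\le1$.
\end{proof}

The next lemma carries positivity into the layer.

\begin{lem}\label{Lspread}
There are $r_0,c>0$ with the following property. If $r\le r_0$ and $v(t_1)\ge1/2$ on $\{\delta\ge r\}$, then $u(2t_1)\ge c\,t_1^{-p}r^{\alpha-1}\delta$ on $\{\delta\le r\}$.
\end{lem}
\begin{proof}
Replacing $u$ by $t_1^pu(t_1t)$, we may take $t_1=1$. For $\sigma=t-1\in[0,1]$ put
\[
Y=W(1)-W(t),\qquad\underline Y=r^\beta\big[\eps\sigma\,b(\delta/r)+\eps'\sigma^{m+1}\min\{\delta/r,1\}^m\big],
\]
where $b(\zeta)=\min\{(\zeta-1)_+,1\}$. Since $S\ge c\delta^\alpha$, we have $Y=\int_1^tu^m\ge c\sigma r^\beta$ on $\{\delta\ge r\}$. So $\underline Y\le Y$ there if $\eps$ and $\eps'$ are small.

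Now let $\delta(x)<r$. Near $x$ there is a ball of radius $r$ on which $2r\le\delta_y\le4r$. Integrating \eqref{KG} over it gives $-\A\,b(\delta/r)\ge c\,\delta r^{-1-2s}$. On the other hand, $|\A\min\{\delta/r,1\}^m|\le C\delta r^{-1-2s}$ by \eqref{prod} and \eqref{Jk}. If $\eps'$ is small enough in terms of $\eps$, we obtain
\[
-\A\underline Y\ge f_2:=c\,\eps\sigma r^{\alpha-1}\delta,\qquad\partial_t\underline Y=(m+1)\eps'\sigma^mr^{\beta-m}\delta^m\le f_2^m .
\]
Since $-\A Y=u(t)-u(1)\le u$, Lemma \ref{Lmax}(ii) applies to $D=\underline Y-Y$ with $f_1=u$. Thus $Y(2)\ge\eps'r^{\beta-m}\delta^m$ on $\{\delta\le r\}$. Finally $Y(2)\le2^{mp}u^m(2)$ by (P1).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}. }By (P1), $u^m(t)\le2^{mp}t^{-1}\big(W_0-W(2t)\big)$. Proposition \ref{Pcons} then gives the upper bounds for $t\ge1$, since $(m-1)/\rho-1=2sm/\rho$. It also gives $(W_0-W(t))/\delta\to0$ at $\partial\Omega$. For $t<1$ we use $u(t)\le t^{-p}u(1)$. On compact time intervals the lower bounds are (P3).

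Let $\rho>0$ and let $t$ be large. By Lemmas \ref{Lzv} and \ref{Lfirst}, $v(t/2)\ge1/2$ on $\{\delta\ge r\}$ with $r=C\ell(t)$. On this set $u(t)\ge U(t)/2$. On its complement, Lemma \ref{Lspread} gives $u(t)\ge c\,t^{-p}\ell^{\alpha-1}\delta=c\,t^{2s/\rho}\delta$.

For $\rho=0$ the same argument works with $r=\exp(-ct^{1/m})$, by Theorem \ref{T2}(b). That result is proved in Section \ref{S7} without using the present lower bound. \qed

\section{Sharp rates in the anomalous case. Proof of Theorem \ref{T2}(a)}\label{S5}

In this section $\rho>0$. Lemma \ref{LB} provides positive continuous functions $\psi_\gamma$, for $-2<\gamma<1$, such that
\begin{equation}\label{psi}
\psi_\gamma=b_\gamma\delta^\gamma\big(1+O(\delta^\eta)\big)\quad\mbox{for }0<\eta<\min\Big\{1,\frac{1-\gamma}2\Big\}.
\end{equation}
For $\gamma>2s-2$ they satisfy $\G\psi_{\gamma-2s}=\psi_\gamma$ and $b_{\gamma-2s}/b_\gamma=\Lambda(\gamma)$.

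\subsection{The stationary profile and the exponent $\kappa$}

\begin{lem}\label{LS}
There is $\eta_0\in(0,\frac{1-\beta}2)$ such that $S=c_*\delta^\alpha(1+O(\delta^{\eta_0}))$, where $c_*^{m-1}=p/\Lambda(\beta)$.
\end{lem}
\begin{proof}
The operator $\mathcal Tf=\G(\psi_\alpha f)/\psi_\beta$ is positive and $\mathcal T1=1$. Put $\phi=b_\beta S^m/(c_*^m\psi_\beta)$, so that $\phi\asymp1$ by (P4). Fix $\eta_1\in(0,\frac{1-\beta}2)$. By \eqref{psi} and the choice of $c_*$, the equation for $S$ reads $\phi=\mathcal T\big(\phi^{1/m}(1+O(\delta^{\eta_1}))\big)$. Since $\inf\phi>0$, there is $\vartheta<1$ with $|\phi^{1/m}-1|\le\vartheta|\phi-1|$. Hence, for $0<\eta_0\le\eta_1$,
\[
|\phi-1|\le\mathcal T\big(\vartheta|\phi-1|+C\delta^{\eta_0}\big).
\]
Now $\mathcal T\delta^{\eta_1}\le C\psi_{\beta+\eta_1}/\psi_\beta\le C_1\delta^{\eta_1}$. By Jensen's inequality, $\mathcal T\delta^{\eta_0}\le C_1^{\eta_0/\eta_1}\delta^{\eta_0}$. Choose $\eta_0$ with $\vartheta C_1^{\eta_0/\eta_1}<1$ and iterate. This gives $|\phi-1|\le C\delta^{\eta_0}$.
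\end{proof}

For $0\le\theta<2+\alpha$ define
\[
\chi(\theta)=mp\,\frac{\Lambda(\beta-\theta)}{\Lambda(\beta)}-p .
\]

\begin{lem}\label{Lkappa}
Equation \eqref{kappa} has a unique root $\kappa\in(0,2+\alpha)$, and $\chi(\theta)-\theta/\rho$ has the sign of $\kappa-\theta$. The function $\chi$ takes each value at most twice. Moreover $\kappa-\rho$ has the sign of $s-s_\sharp$, and $\kappa\ge1+\alpha+\beta$ if $\kappa\le\rho$.
\end{lem}
\begin{proof}
The function $R(\gamma)=\Lambda(\gamma)/(1-\gamma)$ is a positive multiple of
\[
\frac{\Gamma(\frac{1-\gamma}2+s)}{\Gamma(\frac{1-\gamma}2+1)}\cdot\frac{\Gamma(1+\frac\gamma2)}{\Gamma(1+\frac\gamma2-s)} .
\]
Both factors are strictly increasing, by the log-convexity of $\Gamma$, and $R\to0$ as $\gamma\downarrow2s-2$. The first sentence now follows from the identity
\[
\chi(\theta)-\frac\theta\rho=p\,\frac{1-\beta+\theta}{1-\beta}\Big(m\frac{R(\beta-\theta)}{R(\beta)}-1\Big).
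\]
Next, $\log(\Gamma(a+s)/\Gamma(a))$ is strictly concave in $a>0$, so $\Lambda$ is strictly log-concave. It is also invariant under $\gamma\mapsto2s-1-\gamma$. Hence, for $\theta>0$, $\chi(\theta)-1$ has the sign of $\theta_1-\theta$, where $\theta_1=1+\alpha+\beta$. Since $\chi(\kappa)=\kappa/\rho$, the number $\kappa-\rho$ has the sign of $\theta_1-\kappa$. This is in turn the sign of
\[
\frac{\theta_1}\rho-\chi(\theta_1)=\frac{\theta_1-\rho}{\rho}=\frac{2(m^2+1)}{(m-1)\rho}\,(s-s_\sharp).\qedhere
\]
\end{proof}

\subsection{The linearized operator}

Define
\[
\PP\zeta=t\,\partial_t\zeta-p\zeta+mS^{-1}\A(S^m\zeta)=\frac tV\big(\partial_t+mU^{m-1}\A\big)(V\zeta).
\]
Lemma \ref{Lmax}(i), applied to $D=V\zeta$, is a maximum principle for $\PP$ on functions that are bounded above. We have $\PP1=1$, $\PP E=\ell^\kappa$ and $E\ge\ell^\kappa$. From $t\partial_tz=pv^m-p(1-z)$ and $\A(S^mz)=pS(1-v)$ we get
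\begin{equation}\label{Pz}
\PP z=p\big[v^m-1+m(1-v)\big],\qquad\mbox{so that}\qquad0\le\PP z\le C(1-v)^2 .
\end{equation}
Put $\omega_\theta=\psi_{\beta-\theta}/S^m\asymp\delta^{-\theta}$. By \eqref{psi} and Lemma \ref{LS},
\begin{equation}\label{Pomega}
\PP(\ell^\mu\omega_\theta)=\ell^\mu\omega_\theta\big(\chi(\theta)-\mu/\rho+O(\delta^{\eta_0})\big).
\end{equation}
Fix $0<\eta<\min\{\eta_0,\kappa\}$ with $\chi(\kappa-\eta)\ne\chi(\kappa)$. Let $\iota$ be the sign of $\chi(\kappa-\eta)-\chi(\kappa)$, and set $\omega^\pm=\omega_\kappa\pm\iota\,\omega_{\kappa-\eta}$. Then $\omega^\pm/\omega_\kappa\to1$ at $\partial\Omega$, and \eqref{Pomega} gives
\begin{equation}\label{Ppm}
\pm\PP(\ell^\kappa\omega^\pm)\ge\ell^\kappa\big(c\,\delta^{\eta-\kappa}-C\big).
\end{equation}

\subsection{Proof of Theorem \ref{T2}(a)}

By Lemma \ref{Lzv} it suffices to prove both estimates with $z$ in place of $1-v$.

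\step{1}{The upper bound.} By \eqref{Ppm}, for $C_1$ large the function $w=\ell^\kappa\omega^++C_1E$ satisfies
\[
\PP w\ge0,\qquad w\asymp(\ell/\delta)^\kappa+E .
\]
Let $f\ge0$ be smooth, concave and increasing on $(0,\infty)$. The graph of $f$ lies below its tangent lines, so (R3) gives
\begin{equation}\label{concave}
\PP f(w)\ge\big(f(w)-wf'(w)\big)\PP1+f'(w)\,\PP w\ge f(w)-wf'(w).
\end{equation}

Suppose that $z\le Cw^\theta$ for $t\ge1$. By Lemma \ref{Lzv} and \eqref{Pz}, $\PP z\le C\min\{1,w^{2\theta}\}$ for $t\ge2$. If $2\theta<1$, take $f(w)=w^{2\theta}$ in \eqref{concave}. Since $z\le1$, and $w\ge c$ for $1\le t\le2$, the maximum principle gives $z\le Cw^{2\theta}$ for $t\ge1$.

Lemma \ref{Lfirst} starts this iteration, and the exponent can always be lowered because $z\le1$. After finitely many steps we reach $z\le Cw^{3/4}$. Now take $f(w)=w/(1+\sqrt w)$, for which
\[
f-wf'=\frac{w^{3/2}}{2(1+\sqrt w)^2}\ge c\min\{1,w^{3/2}\}.
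\]
One more comparison gives $z\le Cf(w)\le Cw$. Together with $z\le1$, this is the upper bound.

\step{2}{A singular subsolution.} We find a function $\Psi(x)$, with $\Psi/\omega_\kappa\to1$ at $\partial\Omega$, and a constant $\sigma_0$ such that
\begin{equation}\label{sub0}
\PP(\ell^\kappa\Psi+\sigma_0E)\le-c\,\ell^\kappa .
\end{equation}
If $\kappa>\rho$, take $\Psi=\omega^-$ and $\sigma_0$ very negative.

If $\kappa\le\rho$, we can achieve $\Psi\ge0$ and $\sigma_0>0$. Take $\Psi=(\omega^--N)_+$ with $N$ large. The set $\{\Psi>0\}$ is then close to $\partial\Omega$, and on it (R3) and \eqref{Ppm} give
\[
\PP(\ell^\kappa\Psi)\le\PP(\ell^\kappa\omega^-)-N(1-\kappa/\rho)\ell^\kappa\le-\ell^\kappa .
\]
The set $\{\Psi=0\}$ is compact. Choose a nonzero $\varphi\in C_c^\infty(\{\Psi>0\})$ with $0\le\varphi\le S^m\Psi$. On $\{\Psi=0\}$, (R3) and (R4) give $\A(S^m\Psi)\le-\int K(x,y)\varphi(y)\rd y\le-c$. Thus $\PP(\ell^\kappa\Psi)\le-c\ell^\kappa$ in all of $\Omega$, and \eqref{sub0} holds for small $\sigma_0>0$.

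\step{3}{Truncation.} Fix $\kappa<\kappa'<2+\alpha$ and put
\[
\underline w=\ell^\kappa\Psi+\sigma_0E+\ell^{\kappa'}\omega_{\kappa'} .
\]
By \eqref{Pomega} and Lemma \ref{Lkappa}, $\PP(\ell^{\kappa'}\omega_{\kappa'})\le-c(\ell/\delta)^{\kappa'}+C\ell^{\kappa'}$. With \eqref{sub0}, this gives $\PP\underline w\le-c(\ell/\delta)^{\kappa'}$ for $t\ge t_1$, if $t_1$ is large.

Since $W/V\le W_0/V\le C(\delta/\ell)^{1-\beta}$, there is $c_0\in(0,1)$ such that $z\ge1/2$ on $\{\delta\le c_0\ell\}$. For $r\le c_0/4$ let $\underline w_r=\underline w\,\mathbf 1_{\{\delta>r\ell\}}$, which is bounded. Let $\delta(x)>c_0\ell/2$. We use (R4) and \eqref{KG}, and integrate over the level surfaces of $\delta_y$, to get
\begin{align*}
|\PP\underline w_r-\PP\underline w|&\le\frac mS\int_{\{\delta_y\le r\ell\}}K(x,y)\,S^m(y)|\underline w(y)|\rd y
\le C\delta^{-\alpha-2-2s}\,\ell^{\kappa'}\int_0^{r\ell}\sigma^{1+\beta-\kappa'}\rd\sigma\\
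&\le Cr^{2+\beta-\kappa'}(\ell/\delta)^{2+\beta}\le Cr^{2+\beta-\kappa'}(\ell/\delta)^{\kappa'} .
\end{align*}
Fix $r$ so small that $\PP\underline w_r\le0$ on $\{\delta>c_0\ell/2\}$.

\step{4}{The lower bound.} For $\eps$ small we have $\eps\underline w_r\le z$ on $\{\delta\le c_0\ell\}$, and also at $t=t_1$ by \eqref{low1t}. Since $\PP z\ge0$, the maximum principle gives $z\ge\eps\underline w_r$ for $t\ge t_1$. Hence
\[
z\ge c\min\{1,\ell/\delta\}^\kappa-CE .
\]
We also have $z\ge cE$. For $\kappa>\rho$ this is \eqref{low1t}, and for $\kappa\le\rho$ it follows from $\Psi\ge0$ and $\sigma_0>0$. A convex combination of the two inequalities is the required bound. For $1\le t\le t_1$ we use \eqref{low1t}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}. }We have $S-t^pu=S(1-v)$. In the regular and critical cases the result follows from Theorems \ref{T1} and \ref{T2}(b), from (P4) and from \eqref{low1t}.

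In the anomalous case the local rate is immediate from Theorem \ref{T2}(a). The $L^q$ norm of $\delta^\alpha\min\{1,\ell/\delta\}^\kappa$ is $\asymp\ell^{\alpha+1/q}$ if $\kappa>\alpha+1/q$, and is $O(\ell^\kappa(1+|\log\ell|))$ otherwise. If $\kappa>\rho$, then $E\asymp\ell^\rho$, and the total is $\asymp\ell^{\min\{\rho,\alpha+1/q\}}$. If $\kappa\le\rho$, then $\rho\ge\kappa>\alpha+1$ by Lemma \ref{Lkappa}, and the total is $\asymp\ell^{\alpha+1/q}$. \qed

\section{The profile of the layer. Proof of Theorem \ref{T4}(a)}\label{S6}

Let $\rho>0$. In $(0,\infty)\times\HH$ put
\[
\zeta=x_d\,t^{1/\rho},\qquad U_+=c_*t^{-p}x_d^\alpha,\qquad V_+=p^{-1}c_*^mt^{-p}x_d^\beta ,
\]
and let $\G_+$ be the Green operator of the SFL in $\HH$. Let $\mathcal C$ be the class of pairs $(w,f)$, with $w$ continuous, such that:
\begin{itemize}
\item[(C1)] $\partial_tw=-f^m$, the function $t^pf$ is nondecreasing in $t$, and $w(t)=\G_+f(t)$ for a.e.\ $t$;
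\item[(C2)] $f\asymp U_+\min\{1,\zeta\}^{1-\alpha}$ and $w\asymp\min\{x_d,V_+\}$;
\item[(C3)] $w/x_d\to1$ as $\zeta\to0$, and $w/V_+\to1$ as $\zeta\to\infty$, uniformly in the other variables.
\end{itemize}

\step{1}{Blow-up limits belong to $\mathcal C$.} Let $t_n\to\infty$ and $\xi_n\in\partial\Omega$. Let $O_n$ be an orthogonal map taking $e_d$ to the inner normal at $\xi_n$. With $M_n=M(\xi_n)$ and $\ell_n=\ell(M_n^{m-1}t_n)$, define
\[
w_n(t,x)=\frac{W(t_nt,\xi_n+\ell_nO_nx)}{M_n\ell_n},\qquad f_n(t,x)=\frac{u(t_nt,\xi_n+\ell_nO_nx)}{M_n\ell_n^{1-2s}} .
\]
Then $\partial_tw_n=-f_n^m$ and $w_n=\G_nf_n$, where $\G_n$ is the Green operator of the rescaled domain. By Lemma \ref{LS}, the same rescaling applied to $U$ and $V$ gives $U_+$ and $V_+$ in the limit. Also $w_n(0,x)\to x_d$, by the continuity of $M$.

By Lemma \ref{LA2}, $\G_n\to\G_+$ locally uniformly off the diagonal. The bounds \eqref{KG} are scale invariant, and $f_n\le Ct^{-p}(1+|x|)^\alpha$. So, for $x$ in a compact set, the integrand $\G_n(x,y)f_n(t,y)$ is bounded by $C|x-y|^{2s-d}$ near $x$ and by $C|y|^{\beta-1-d}$ at infinity. Both bounds are integrable, since $\beta<1$.

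Pass to a subsequence along which $f_n(t)$ converges weakly-$*$ on compact sets for all rational $t$. For these $t$, $w_n(t)$ converges locally uniformly. Since the $w_n$ are locally Lipschitz in $t$, uniformly in $n$, we get $w_n\to w$ locally uniformly. Define $f$ by $f^m=-\partial_tw$. The functions $w_n$ are concave in $-t^{-p}$, so
\begin{equation}\label{der}
f_n(t,x_n)\to f(t,x)\quad\mbox{whenever $x_n\to x$ and $w(\cdot,x)$ is differentiable at $t$.}
\end{equation}
Dominated convergence now gives (C1). Theorem \ref{T3} and Lemma \ref{Lfirst} give (C2). Proposition \ref{Pcons} and Lemma \ref{Lfirst} give (C3).

\step{2}{The class $\mathcal C$ has only one element.} Let $(w^1,f^1)$ and $(w^2,f^2)$ belong to $\mathcal C$, and fix $\vartheta_0>1$. The quotient $w^1/w^2$ is bounded, and it is at most $\vartheta_0$ outside some strip $\Sigma=\{\zeta_0\le\zeta\le\zeta_1\}$ with $\zeta_0>0$. On $\Sigma$ we have $w^2\le Ct(f^2)^m$. Hence there is $\nu>0$ such that, for every $\eps>0$, the function $\vartheta(t)=\vartheta_0+\eps t^{-\nu}$ satisfies
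\begin{equation}\label{theta}
-\dot\vartheta\,w^2\le(\vartheta^m-\vartheta)(f^2)^m\qquad\mbox{on }\Sigma .
\end{equation}
Let $H$ be the Poisson integral of $|x|^{1/2}$ in $\HH$, so that $H\ge c|x|^{1/2}$. If $d=1$, take $H=0$. Set
\[
D=w^1-\vartheta w^2-\eps H .
\]
The set $\{D>0\}$ is contained in $\Sigma$, and it is empty for small $t$. For bounded $t$ it lies over a compact subset of $\HH$. On it, (R1), (R2) and \eqref{theta} give
\[
\A D\le f^1-\vartheta f^2,\qquad\partial_tD\le(\vartheta f^2)^m-(f^1)^m .
\]
By Lemma \ref{Lmax}(ii), $D\le0$. Letting $\eps\to0$ and then $\vartheta_0\to1$, we get $w^1\le w^2$. By symmetry $w^1=w^2$.

\step{3}{Self-similarity and continuity.} The class $\mathcal C$ is invariant under tangential translations and under $w\mapsto r^{-1}w(r^{-\rho}t,rx)$. So its element has the form $w=x_dF(\zeta)$, $f=U_+\Theta_0(\zeta)$, with $\Theta_0$ nondecreasing. It belongs to the corresponding one-dimensional class, so $\Theta_0$ depends only on $m$ and $s$.

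As $w$ is locally Lipschitz in $t$, self-similarity makes it locally Lipschitz in $x$. Since $2s<1$, rule (R4) shows that $f=\A w$ is continuous. Thus $w$ is $C^1$ in $t$, and \eqref{der} holds at every point. By (C2), $\Theta_0\asymp\zeta^{1-\alpha}$ for $\zeta\le1$. Passing to the limit in Theorem \ref{T2}(a) gives $1-\Theta_0\asymp\zeta^{-\kappa}$ for $\zeta\ge1$. We define $\Theta$ by
\[
\Theta\big(p\,c_*^{-m}\zeta^{1-\beta}\big)=\Theta_0(\zeta).
\]

\step{4}{Conclusion.} Let $t_n\to\infty$ and $x_n\in\Omega$. We must show that a subsequence of $v-\Theta(W_0/V)$ tends to zero at $(t_n,x_n)$. Recall that $W_0/V\asymp(\delta/\ell)^{1-\beta}$. If $\delta(x_n)/\ell(t_n)\to0$, both terms tend to $0$, because $v^m\le W_0/V$. If $\delta(x_n)/\ell(t_n)\to\infty$, both tend to $1$, by Lemmas \ref{Lzv} and \ref{Lfirst}.

Otherwise, we blow up at the boundary point $\xi_n$ closest to $x_n$, and we may assume that $\delta(x_n)/\ell_n\to\zeta\in(0,\infty)$. Then $v(t_n,x_n)\to\Theta_0(\zeta)$ by \eqref{der}, while $W_0(x_n)/V(t_n,x_n)\to p\,c_*^{-m}\zeta^{1-\beta}$. \qed

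\section{The critical case. Proof of Theorems \ref{T2}(b) and \ref{T4}(b)}\label{S7}

Let $\rho=0$, so that $1-2s=1/m$. Put $\lambda=\log(1/\delta)\ge1$ and $h=\log(\delta_y/\delta)=\lambda(x)-\lambda(y)$. By Lemma \ref{LA3} there is $c_1>0$ such that
\begin{equation}\label{mom}
\int_\Omega J\,(|h|+h^2)\,\ee^{s|h|}\rd y\le C\delta^{1/m},\qquad\int_\Omega J\,h\rd y=(c_1+o(1))\,\delta^{1/m}\quad\mbox{as }\lambda\to\infty .
\end{equation}
Formally, then, $\phi=W/\delta$ solves the Hamilton--Jacobi equation $\partial_t\phi+(c_1\partial_\lambda\phi)^m=0$. The barrier in Step 2 below is modelled on the Hopf formula for this equation.

\step{1}{The stationary profile.} We claim that
\begin{equation}\label{Scrit}
S^m=(1+o(1))\,\delta\Big(\frac\lambda{mc_1}\Big)^{mp}\qquad\mbox{as }\lambda\to\infty .
\end{equation}
Let $F=\delta\lambda^{mp}$. Taylor's formula, \eqref{prod} and \eqref{mom} give $\A F=(c_1mp+o(1))\delta^{1/m}\lambda^p$. Let $L^+$ and $L^-$ be the upper and lower limits of $S/(\delta^{1/m}\lambda^p)$ at $\partial\Omega$. They are positive and finite by (P4). For $L>L^+$ we have $S\le L(c_1mp)^{-1}\A F+C\delta$ in $\Omega$. Applying $p\,\G$ gives $S^m\le L(mc_1)^{-1}F+C\delta$. Hence $(L^+)^{m-1}\le(mc_1)^{-1}$. In the same way $(L^-)^{m-1}\ge(mc_1)^{-1}$, and \eqref{Scrit} follows.

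\step{2}{The potential.} We prove that
\begin{equation}\label{minWV}
\lim_{t\to\infty}\ \sup_\Omega\ \delta^{-1}\big|W(t)-\min\{W_0,V(t)\}\big|=0 .
\end{equation}
Only the lower bound for $W$ needs proof. Fix $\eps\in(0,1)$ and a smooth $\tilde M$ with $M+\eps\le\tilde M\le M+2\eps$. Let $k(r)=\eps\log(1+\ee^{r/\eps})$. Then $r_+\le k\le r_++\eps$, $0<k'<1$, and
\[
k(r+a)-k(r)\le k'(r)\big(a+\eps^{-1}a^2\ee^{|a|/\eps}\big).
\]
For $0<q\le s\eps$ set
\[
\mu=\big((1+\eps)c_1q\big)^m,\qquad r=\tilde M(x)+\mu t-q\lambda,\qquad\underline W=W_0-\delta\,k(r).
\]
On $\{\underline W>0\}$ we have $k(r)<M$, and hence $\lambda>\eps/q$. Since $J\le C\delta|x-y|^{-d-2s}$, the variation of $\tilde M$ contributes at most $C_\eps\delta$ to the integral in \eqref{prod}. So \eqref{mom} gives, on this set,
\[
\A\underline W\le C_\eps\delta+q\,k'(r)\,\delta^{1/m}\big(c_1+o(1)+Cq/\eps\big).
\]
Now $k'(r)\ge\frac12\ee^{-q\lambda/\eps}\ge\frac12\delta^s$. Therefore $\delta\le2q^{-1}\ee^{-s\eps/q}\cdot q\,k'(r)\delta^{1/m}$. For $q\le q_0(\eps)$ we obtain
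\[
\A\underline W\le f_1:=(1+\eps)c_1q\,k'(r)\,\delta^{1/m},\qquad\partial_t\underline W=-\mu\,k'(r)\,\delta\le-f_1^m .
\]
The function $f_1$ is nondecreasing in $t$. Lemma \ref{Lmax}(ii), with $f_2=u$, gives $W\ge\underline W$. Thus
\begin{equation}\label{hopf}
W/\delta\ge\min\{M,\ q\lambda-\mu t\}-3\eps\qquad\mbox{for all }q\le q_0(\eps).
\end{equation}

The maximum of $q\lambda-\mu t$ over $q>0$ is $(1+\eps)^{-mp}\mathcal V$, where $\mathcal V(t,\lambda)=p^{-1}t^{-p}(\lambda/mc_1)^{mp}$. Fix $N$ with $2^{-mp}\mathcal V(t,Nt^{1/m})\ge\max M$; the left-hand side does not depend on $t$. In \eqref{hopf} use the value of $q$ that is optimal for $\min\{\lambda,Nt^{1/m}\}$. It is $O(t^{-1/m})$, so it is admissible for large $t$. We get $W/\delta\ge\min\{M,(1+\eps)^{-mp}\mathcal V\}-3\eps$. By \eqref{Scrit}, $\min\{M,V/\delta\}-\min\{M,\mathcal V\}\to0$ uniformly as $t\to\infty$. This proves \eqref{minWV}.

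\step{3}{Proof of Theorem \ref{T4}(b).} Suppose that $W_0(x)\le(1-\eps)V(t,x)$, and put $t'=(1-\eps)^{-1/p}t$. Then $W_0\le V(t')$ at $x$, so \eqref{minWV} gives $W(t)-W(t')\le o(1)\delta$. By (P1), $u^m(t)\le o(1)\delta/t$. Since $\delta\le CV\le Ct\,U^m$ at $x$, we conclude that $v\to0$.

Suppose now that $W_0(x)\ge(1+\eps)V(t,x)$. Let $t'<t$ be the time at which $V(t',x)=W_0(x)$. Then $(t'/t)^p\le(1+\eps)^{-1}$, and Lemma \ref{Lzv} gives $1-v^m(t,x)\le(1+\eps^{-1})z(t',x)$. The time $t'$ depends only on $x$, and tends to infinity as $x\to\partial\Omega$. By \eqref{minWV}, $z(t',x)\to0$ as $x\to\partial\Omega$. On compact subsets of $\Omega$, $v\to1$ uniformly by (P1).

\step{4}{Proof of Theorem \ref{T2}(b).} The statements for small data follow from \eqref{low1t} and from $v^m\le W_0/V\le Ct^p\lambda^{-mp}$. It remains to prove the rate $1/t$.

Choose $\nu>0$ such that $W_0\ge2V(t)$ on $\Omega_t=\{\lambda\le2\nu t^{1/m}\}$. By Step 3 and Lemma \ref{Lzv}, $v\to1$ and $z\to0$ uniformly on $\Omega_t$. Fix $\nu_1\in(\nu/m,\nu)$. We choose first $\eps$ small, then $\theta\in(0,s]$ small, then $t_1$ large. For $t\ge t_1$ put
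\[
Z=\ee^{-\theta\nu t^{1/m}}\delta^{1-\theta},\qquad T(t)=\eps t_1(2-t_1/t),\qquad D=V(t+T)-Z-W .
\]
We have $\A\delta^{1-\theta}=\delta^{-\theta}\big[\A\delta+\int J(1-\ee^{-\theta h})\rd y\big]$. So \eqref{mom} and \eqref{Scrit} give
\[
U^{m-1}|\A Z|\le C\lambda Z/t\quad\mbox{in }\Omega,\qquad mU^{m-1}\A Z\ge(1-\eps)\theta\lambda Z/t\quad\mbox{for large }\lambda .
\]
Outside $\Omega_t$ we have $Z\ge\delta\,\ee^{\theta\lambda/2}\ge V$, so $\{D(t)>0\}\subset\Omega_t$. Also $D(t_1)\le0$, because $z(t_1)\le1-(1+\eps)^{-p}$ on $\Omega_{t_1}$.

Let $a=a[U(t+T),u]$ as in \eqref{slope}. Then $ta$ is nondecreasing, since $T/t$ is nonincreasing. On $\Omega_t$ we have $(1-C\eps)mU^{m-1}\le a\le mU^{m-1}$, and
\[
\partial_tD+a\,\A D=-\dot T\,U^m(t+T)+\frac{\theta\nu t^{1/m}}{mt}\,Z-a\,\A Z .
\]
Where $\lambda\ge\nu_1t^{1/m}$, the last two terms have a nonpositive sum, because $\nu_1>\nu/m$ and $\eps$ is small. Where $\lambda\le\nu_1t^{1/m}$, their sum is at most $C\ee^{-\theta(\nu-\nu_1)t^{1/m}}\delta$. This is smaller than $\dot T\,U^m(t+T)\ge c\,\eps\,t^{-2-mp}\delta$.

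Lemma \ref{Lmax}(i) now gives $D\le0$. Hence
\[
z\le C/t+Ct^p\,\ee^{\theta(\lambda-\nu t^{1/m})}\qquad\mbox{for }t\ge t_1 .
\]
By Lemma \ref{Lzv} with $t'=t/2$, we get $1-v\le C/t$ where $\lambda\le\nu t^{1/m}/4$. \qed

\section{Appendix 1. Estimates for the spectral kernel}

Here $\A$ is the SFL and $2s<1$. If $p_\tau$ is the Dirichlet heat kernel, then
\begin{equation}\label{subord}
\G=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}p_\tau\rd\tau,\qquad K=\frac s{\Gamma(1-s)}\int_0^\infty\tau^{-1-s}p_\tau\rd\tau .
\end{equation}
The function $Q(\tau,x)=\ee^{\tau\Delta}1$ satisfies the classical bounds, cf.\ \cite{Zh},
\begin{equation}\label{Q}
Q\le C\delta\,\tau^{-1/2}\ee^{-c\tau},\qquad1-Q\le C\ee^{-c\delta^2/\tau}.
\end{equation}

\begin{lem}\label{LA1}
We have $|\A\delta|\le C\delta$. If $u_0$ is small, $\G u_0/\delta$ extends to a positive continuous function on $\overline\Omega$.
\end{lem}
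\begin{proof}
Since $\A\delta=(-\Delta)^{s-1}(-\Delta\delta)$, we have $|\A\delta|\le C\int_0^\infty\tau^{-s}Q\rd\tau\le C\delta$. For $\tau>0$, the function $\ee^{\tau\Delta}u_0/\delta$ is continuous on $\overline\Omega$, and it is bounded by $C\ee^{-c\tau}$ because $u_0\le C\Phi_1$. Continuity follows from \eqref{subord}. Positivity follows from $\G(x,y)\ge c\,\delta\delta_y$.
\end{proof}

\begin{lem}\label{LA2}
Let $\Omega_n=r_n^{-1}O_n^{-1}(\Omega-\xi_n)$, where $\xi_n\in\partial\Omega$, $r_n\to0$, and $O_n$ is orthogonal and takes $e_d$ to the inner normal at $\xi_n$. Then the kernels $\G_n$ and $K_n$ of $\Omega_n$ converge to those of $\HH$, locally uniformly off the diagonal.
\end{lem}
\begin{proof}
The domain $\Omega_n$ lies between a ball and the complement of a ball, both tangent to $\partial\HH$ at the origin, with radii tending to infinity. The heat kernels of these comparison domains converge monotonically to that of $\HH$, hence locally uniformly by Dini's theorem. Now use \eqref{subord}, with the Gaussian as a majorant.
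\end{proof}

\begin{lem}\label{LA3}
If $\rho\ge0$, then \eqref{Jk} holds, and so does \eqref{mom} with $\delta^{1-2s}$ in place of $\delta^{1/m}$.
\end{lem}
\begin{proof}
By \eqref{KG}, $J\le C\min\{\delta,\delta_y\}|x-y|^{-d-2s}$. Call $y$ \emph{near} if $|x-y|\le c\delta$, where $c$ is so small that then $\delta/2\le\delta_y\le2\delta$. Call $y$ \emph{far} otherwise. For near points $|h|\le C|x-y|/\delta$. For far points $\delta$ and $\delta_y$ are at most $C|x-y|$. Treating $\delta_y\le\delta$ and $\delta_y\ge\delta$ separately, we find
\[
J\,(|h|+h^2)\,\ee^{s|h|}\le C\delta\,|x-y|^{-d-2s}\min\Big\{\frac{|x-y|}\delta,\Big(\frac{|x-y|}\delta\Big)^{3s/2}\Big\}.
\]
This gives the first part of \eqref{mom}.

The majorant is scale invariant. We blow up at the boundary point closest to $x$, with $r_n=\delta(x)$, and use Lemma \ref{LA2}. After integrating in the tangential variables we get
\[
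\delta^{2s-1}\int_\Omega J\,h\rd y\ \to\ c_1=\int_0^\infty K_1(\sigma)\,\sigma\log\sigma\rd\sigma ,
\]
where $K_1(\sigma)$ is a positive multiple of $|1-\sigma|^{-1-2s}-(1+\sigma)^{-1-2s}$. Since $K_1(1/\sigma)=\sigma^{1+2s}K_1(\sigma)$,
\[
c_1=\int_1^\infty K_1(\sigma)\,(\sigma-\sigma^{2s-2})\log\sigma\rd\sigma>0 .
\]

We turn to \eqref{Jk}. If $\delta\ge r$, use $|k(\delta)-k(\delta_y)|\le|h|$ and the bound just proved. Let $\delta<r$. For near points $|k(\delta)-k(\delta_y)|\le C(\delta/r)^{m-1}|x-y|/\delta$. For far points
\[
|k(\delta)-k(\delta_y)|\le C\min\big\{(|x-y|/r)^{m-1},\ 1+\log_+(|x-y|/r)\big\}.
\]
Since $m-1>2s$, each part contributes at most $C\delta r^{-2s}$.
\end{proof}

\section{Appendix 2. Powers of the distance to the boundary}

On the half-line, the identity $\A x^\gamma=\Lambda(\gamma)x^{\gamma-2s}$ is the classical formula for the fractional Laplacian of an odd homogeneous function. In a domain, the order of magnitude of $\G\delta^\gamma$ is known, see \cite{AGV}. We need the constants as well. We obtain them from the functions $(-\Delta)^{-\gamma/2}1$, which are the moments of the Brownian exit time.

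For each $x$, the function $-\partial_\tau Q(\tau,x)$ is a probability density on $(0,\infty)$. For $-2<\gamma<1$ define
\[
\psi_\gamma(x)=\frac1{\Gamma(1+\frac\gamma2)}\int_0^\infty\tau^{\gamma/2}\big(-\partial_\tau Q(\tau,x)\big)\rd\tau,\qquad
b_\gamma=\frac{2^{-\gamma}\,\Gamma(\frac{1-\gamma}2)}{\sqrt\pi\,\Gamma(1+\frac\gamma2)} .
\]

\begin{lem}\label{LB}
The function $\psi_\gamma$ is positive and continuous in $\Omega$, and satisfies \eqref{psi}. If $\gamma>2s-2$, then $\G\psi_{\gamma-2s}=\psi_\gamma$ and $b_{\gamma-2s}/b_\gamma=\Lambda(\gamma)$.
\end{lem}
\begin{proof}
We have $\ee^{r\Delta}\partial_\tau Q(\tau)=\partial_\tau Q(\tau+r)$. So $\G\psi_{\gamma-2s}=\psi_\gamma$ follows from \eqref{subord}, Tonelli's theorem and Euler's Beta integral. The formula for $b_{\gamma-2s}/b_\gamma$ is immediate from \eqref{Lambda}.

Let $Q_0=\operatorname{erf}(\delta/(2\sqrt\tau))$. Replacing $Q$ by $Q_0$ in the definition of $\psi_\gamma$ gives exactly $b_\gamma\delta^\gamma$. Integrating by parts,
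\[
\psi_\gamma-b_\gamma\delta^\gamma=\frac{\gamma/2}{\Gamma(1+\frac\gamma2)}\int_0^\infty\tau^{\gamma/2-1}(Q-Q_0)\rd\tau .
\]
The functions $Q$ and $Q_0$ are bounded and have the same initial and boundary values. Since $|\nabla\delta|=1$ near $\partial\Omega$,
\[
(\partial_\tau-\Delta)Q_0=(1-|\nabla\delta|^2)\,\partial_\delta^2Q_0-\Delta\delta\;\partial_\delta Q_0=O(\tau^{-1/2}).
\]
The maximum principle gives $|Q-Q_0|\le C\sqrt\tau$. By \eqref{Q}, also $|Q-Q_0|\le C\min\{\delta/\sqrt\tau,\ \ee^{-c\delta^2/\tau}\}$. Hence, for $0<\eta<1$,
\[
|Q-Q_0|\le C\tau^{\eta/2}\min\big\{\delta/\sqrt\tau,\ \ee^{-c\delta^2/\tau}\big\}^{1-\eta}.
\]
If $\gamma+2\eta<1$, the integral above is therefore $O(\delta^{\gamma+\eta})$. The same majorant gives the continuity of $\psi_\gamma$.
\end{proof}

\end{document}
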